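# Baxter's Q-functions of the finite XYZ chain from a classical lattice field equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the periodic XYZ chain of odd length we prove an exact ODE/IM correspondence at finite size. The eigenvalues of the eight-vertex transfer matrix are in bijection with the decaying solutions of the discrete elliptic Toda equation on a surface with two conical points, finitely many singular vertices being allowed.

## 1. Introduction

Baxter's functional equation [1] reduces the spectral problem of the eight-vertex model to a question about entire functions, the eigenvalues of the $Q$-operator. Zabrodin [2] constructed such an operator explicitly for chains based on the Sklyanin algebra. He asked what the elliptic $Q$-operator means, and noticed that the model seems to know about its modular partner.

In continuum theories the $Q$-functions do have an independent meaning. Dorey and Tateo [3] and Bazhanov, Lukyanov and Zamolodchikov [4] identified them with spectral determinants of Schrödinger operators. This is the ODE/IM correspondence. Excited states are described by potentials with apparent singularities [5]. Following [6], Lukyanov and Zamolodchikov [7] found the massive version. There one solves the *classical* sinh-Gordon equation on a flat surface with conical points, and the connection coefficients of its Lax pair are the $Q$-functions of the *quantum* sine-Gordon model. The reverse construction was given in [8].

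Dorey, Suzuki and Tateo [9] asked whether the correspondence exists before the continuum limit is taken. Exact differential equations are known for particular eigenvalues at special roots of unity, both for the XXZ chain [9] and for the eight-vertex model [10]. Ashok, Primi and Tateo [11] recently returned to the question at one value of the anisotropy, and reconstructed a differential operator numerically and as a series in $1/N$. The $q$-opers of [12] do describe finite trigonometric chains, but there the classical object is essentially Baxter's difference equation itself.

In this paper we establish the correspondence for the finite eight-vertex model with an odd number of sites, for all states and for every non-torsion anisotropy in the range (2.2). The classical side becomes discrete too. The sinh-Gordon equation is replaced by the Laplace-type form of Adler's equation Q4, also called the discrete elliptic Toda equation [13]. The length of the chain is the distance between two conical points, and the anisotropy is a cone angle. The classical equation lives on a different elliptic curve from the quantum model, with a modulus that involves the crossing parameter.

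The geometry is modelled on [7], and several of our tools have a history.

- The Lax matrices are built from Baxter's intertwining vectors, which factorize the $L$-operator in [2].
- Padé interpolation as a source of special solutions appears in [14].
- Riemann–Hilbert asymptotics for a discrete conformal map were obtained in [15].
- The action of Sec. 6 is, up to the term at the conical point, the quasi-classical limit of the model of [16]. For convex actions of such equations see [17].

Sec. 2 states the results and Sec. 3 develops the Lax representation. In Sec. 4 we construct a classical solution from a $Q$-function, and in Sec. 5 we go back. Sec. 6 treats the ground state, and Sec. 7 shows that generically no solution is singular. Secs. 8 and 9 contain comments. Appendix A collects theta function identities, and Appendix B proves the Wronskian description of the spectrum.

## 2. The main result

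### The quantum problem

Let $\theta_a(u|\tau)$ be the Jacobi theta functions with quasi-periods $1,\tau$, and put $\theta(u)=\theta_1(u|\tau)$. For odd $N\ge3$ set

$$R(u)=\frac{\theta(\gamma)}2\sum_{a=0}^3\frac{\theta_{a+1}(u+\gamma/2|\tau)}{\theta_{a+1}(\gamma/2|\tau)}\,\sigma_a\otimes\sigma_a,\qquad \mathbf T(u)=\operatorname{tr}_0R_{0N}(u-a_N)\cdots R_{01}(u-a_1).\tag{2.1}$$

In the notation of [2], $u=2\lambda$ and $\gamma=2\eta$. An *eigenvalue* is a function $T(u)$ by which this commuting family acts on a joint eigenvector. At $a_j=0$ the family generates the XYZ Hamiltonian with couplings $J_a=\theta_{a+1}(\gamma|\tau)/\theta_{a+1}(0|\tau)$. We assume that

$$h:=\tau-\gamma\in i\mathbb R_{>0},\qquad \operatorname{Im}\gamma>0,\qquad \gamma\text{ has infinite order modulo }\mathbb Z+\tau\mathbb Z.\tag{2.2}$$

Apart from torsion values of $\gamma$, the choices $\operatorname{Re}\gamma=0,1$ give all real couplings with distinct absolute values, up to a common factor and relabelling.

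Put $\varphi(u)=\prod_j\theta(u-a_j)$. Let $\mathcal H$ be the space of entire vector functions $q=(Q_1,Q_2)^{\mathsf t}$ with

$$q(u+1)=\sigma_3q(u),\qquad q(u+\tau)=\mu(u)\sigma_1q(u),\qquad \mu(u)=e^{-\pi i(Nu+N(\tau+\gamma)/2-\sum a_j)}.$$

Write $\wedge$ for the determinant of two vectors, and consider the quantum Wronskian equation

$$q(u)\wedge q(u-\gamma)=c\,\varphi(u),\qquad c\neq0.\tag{2.3}$$

With $T(u)=c^{-1}q(u+\gamma)\wedge q(u-\gamma)$, Cramer's rule gives Baxter's equation

$$T(u)q(u)=\varphi(u+\gamma)q(u-\gamma)+\varphi(u)q(u+\gamma).\tag{2.4}$$

**Proposition 1.** *The map $q\mapsto T$ is a bijection from the solutions $q\in\mathcal H$ of (2.3), up to scale, onto the eigenvalues of $\mathbf T$.*

This form of the spectral problem is familiar; see [10, 18, 19]. A proof is included in Appendix B.

### The classical problem

Fix an integer $K\ge2$ such that $\omega=\gamma/K$ satisfies $\operatorname{Im}\omega\le|h|/2$. We assume $|a_j|<\frac14\min(1,\operatorname{Im}\omega)$.

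A *quadrant* is a copy of the square lattice $\mathbb Z_{\ge0}^2$ with edges oriented away from its corner. Each edge carries a complex number, its *rapidity*, and opposite edges of a face carry the same one. A rapidity should be thought of as a direction, with $h$ playing the role of the angle $\pi$. We build a quad-graph $\Sigma^\circ$ in three steps.

1. From a vertex $O$ draw rays with rapidities $-\gamma+k\omega$, $0\le k\le K$. Fill the gaps with quadrants $D_0,\dots,D_{K-1}$.
2. Let $P$ be the $N$-th vertex on the ray of rapidity $0$. Draw from $P$ two more rays, with rapidities $h/2$ and $h$. Add the quadrant $D_K$ between the directions $0,h/2$ and the quadrant $D_{K+1}$ between $h/2,h$.
3. Change the rapidities of the $N$ edges of $OP$ to $a_1,\dots,a_N$, and those of the first $N$ edges of the first ray to $a_j-\gamma$. Change the parallel edges accordingly.

The boundary of $\Sigma^\circ$ consists of two paths starting at $O$. One is the first ray, with vertices $n^-$, $n\ge0$. The other runs to $P$ and then along the ray of rapidity $h$, with vertices $n^+$. Identifying $n^-$ with $n^+$ gives a surface $\Sigma$.

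A face with rapidities $\alpha,\alpha'$, where $\operatorname{Im}\alpha<\operatorname{Im}\alpha'$, has the angle $\alpha'-\alpha$ at its innermost and outermost corners, and the angle $h-\alpha'+\alpha$ at the other two. The total angle $\Theta_v$ at a vertex is $2h$, except that

$$\Theta_O=\gamma,\qquad\Theta_P=3h .$$

Colour the vertices alternately, with $O$ white. Then $P$ is black.

Write $\Gamma=\mathbb Z+h\mathbb Z$, $\vartheta_a(x)=\theta_a(x|h)$ and $\tilde\theta_a(x)=\theta_a(x|2h)$. The unknown is a field $x_b\in\mathbb C/\pm\Gamma$ on the black vertices of $\Sigma$. The equation at $b$ is

$$\prod_{f\ni b}G_{\beta}(x_b,x_{b'})=e^{-4\pi i\,\Theta_bx_b/h},\qquad G_\beta(x,y)=\frac{\vartheta_4(x+y+\frac\beta2)\,\vartheta_4(x-y+\frac\beta2)}{\vartheta_4(x+y-\frac\beta2)\,\vartheta_4(x-y-\frac\beta2)} .\tag{2.5}$$

Here $\beta$ is the angle of the face $f$ at $b$, and $b'$ is its other black corner. A solution is *regular* if $2x_b\notin\Gamma$ for all $b$ and none of the theta factors vanishes. It is *decaying* if $x_b\to\frac14$ at infinity. The shift $x\mapsto x+\frac12$ preserves these conditions. The constant $\frac14$ satisfies (2.5) everywhere except at $P$.

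Equation (2.5) is the flatness condition for a connection made of the matrices

$$V(u,x)=\begin{pmatrix}\tilde\theta_3(2x+u)&\tilde\theta_2(2x+u)\\ \tilde\theta_3(2x-u)&\tilde\theta_2(2x-u)\end{pmatrix}.$$

Let $\Psi_w(u)$ be its wave function at the white vertex $w$, normalized by $\Psi_O=1$; see (3.4). Matrices act on the ratio $z$ of the components of a vector by Möbius transformations. The *Weyl function* is

$$r(u)=\lim_{w\to\infty}\Psi_w(u)\cdot0,\tag{2.6}$$

where $w$ runs along a ray of rapidity $\alpha$ and $|\operatorname{Im}(u-\alpha)|<|h|/2$. It describes the subdominant solution of the linear problem as seen from $O$.

As in the continuum [5], excited states may require apparent singularities. In Sec. 3 we define *generalized decaying solutions*, which may be singular at finitely many vertices. They include the regular decaying solutions, taken modulo $x\mapsto x+\frac12$.

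**Theorem 1.** *For every generalized decaying solution, the limits (2.6) define a single meromorphic function on $\mathbb C$. Up to the substitutions $r\mapsto\pm r^{\pm1}$,*

$$r(u)=Q_1(u)/Q_2(u),$$

*where $(Q_1,Q_2)^{\mathsf t}\in\mathcal H$ solves (2.3). This gives a bijection between generalized decaying solutions and eigenvalues of $\mathbf T$. Every such solution decays exponentially.*

**Theorem 2.** *Let $\tau,\gamma$ be imaginary and $a_j=0$. The Perron–Frobenius eigenvalue, which belongs to the ground states of $-\sum_{j,a} J_a\sigma_a^{(j)}\sigma_a^{(j+1)}$, corresponds to a regular solution with $0<x_b<\frac12$. This solution is the unique minimizer of the strictly convex action (6.1).*

**Theorem 3.** *For almost all imaginary $\tau,\gamma$ and almost all small $a_j$ with $\sum a_j=0$, every generalized decaying solution is regular. Equation (2.5) then has exactly $2^N$ regular decaying solutions, two for each eigenvalue.*

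## 3. Bundles and Lax matrices

We write $\simeq$ for equality up to a scalar meromorphic factor, and put $\Delta(c)=\operatorname{diag}(c,1)$. The *Klein group* is $\{1,\sigma_1,\sigma_2,\sigma_3\}\subset PGL_2$.

### Configurations

Let $\mathcal O_p$ be the ring of holomorphic germs at $p\in\mathbb C$. A *bundle* $E$ is a family of free rank two $\mathcal O_p$-modules $E_p$ of meromorphic vector germs, each taken up to a scalar factor. We require that $E_p=\mathcal O_p^2$ outside a discrete set, and that

$$E(u+1)=\sigma_3E(u),\qquad E(u+h)=\sigma_1E(u).$$

Two bundles $E,E'$ are *adjacent at $\alpha$* if they coincide off $\alpha+\Gamma$ and $E'_\alpha$ consists of those germs of $E_\alpha$ whose value lies in a given line of the fibre. Since scalars are ignored, this relation is symmetric.

A *configuration* assigns a bundle $E_v$ to each vertex of $\Sigma^\circ$, with $E_O=\mathcal O^2$. The ends of each edge must be adjacent at its rapidity, and the two sides of the cut must match:

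$$E_{n^-}(u)=E_{n^+}(u+\gamma).\tag{3.1}$$

The two rapidities of a face are incongruent modulo $\Gamma$. Hence *opposite edges of a face have the same pair of stalks at their common rapidity*. The Klein group acts on configurations by left multiplication.

### Frames

A *frame* at a white vertex $w$ is a meromorphic matrix $\Psi$ such that

$$E_w=\Psi\mathcal O^2,\qquad \Psi(u+1)\simeq\sigma_3\Psi(u)\sigma_3,\qquad\Psi(u+h)\simeq\sigma_1\Psi(u)\sigma_1 .$$

An entire matrix that has these symmetries up to sign is bounded, hence constant. So a frame, if it exists, is unique up to right multiplication by the Klein group.

An edge of rapidity $\alpha$ has *direction* $\alpha$ when seen from its tail and $\alpha+h$ when seen from its head. Directions are taken modulo $2h$. Let $b$ be the neighbour of $w$ in the direction $p$. In a frame at $w$, the bundle $E_b$ is given by a line at $u=p$. This line is $\ker V(0,x)$ for a unique $x\in\mathbb C/\pm\Gamma$, which we call the *coordinate* of $b$.

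The coordinate $\frac14$ corresponds to $z=0$. Multiplying the frame by $\sigma_3$ or $\sigma_1$ shifts all coordinates by $\frac12$ or $\frac h2$ respectively. On the cut we identify frames by the rule

$$\Psi_{n^-}(u)\simeq\Psi_{n^+}(u+\gamma)\quad(n<N),\qquad \Psi_{n^-}(u)\simeq\sigma_1\Psi_{n^+}(u+\tau)\quad(n>N).\tag{3.2}$$

This rule is compatible with (3.1) and preserves coordinates, so frames and coordinates make sense on $\Sigma$.

A configuration is *regular* if all white vertices have frames and all coordinates satisfy $2x\notin\Gamma$. It is *decaying* if all but finitely many white vertices of $\Sigma$ have frames in which the coordinates of their neighbours tend to $\frac14$. A *generalized decaying solution* is an orbit of decaying configurations under the Klein group. In (2.6) we use these frames.

### The Lax representation

Let $w$ lie in the direction $p$ from a black vertex $b$, whose coordinate in the frame $\Psi_w$ is $x$, with $2x\notin\Gamma$. Put $\Psi_b=\Psi_wV(u-p-h,x)^{-1}$. By (A.1) and (A.2), $E_b=\Psi_b\mathcal O^2$ and

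$$\Psi_b(u+1)\simeq\sigma_3\Psi_b(u),\qquad\Psi_b(u+h)\simeq\sigma_1\Psi_b(u)\Delta(e^{4\pi ix}).\tag{3.3}$$

For $c\ne0$, the matrix $\Psi_b\Delta(c)V(u-p'-h,x)$ is a frame of the bundle adjacent to $E_b$ at $p'$ along the line $z=ce^{4\pi ix}$.

The two remaining lines $z=0,\infty$ give bundles that have no frame. Indeed, these bundles are preserved by the projector $\Psi_b\operatorname{diag}(1,0)\Psi_b^{-1}$. Written in a frame, this projector would be constant and would commute with $\sigma_1$ and $\sigma_3$, which is impossible.

**Lemma 2.** *Let $b,w,b',w'$ be a face, with $w,w'$ in the directions $p,p+\beta$ from $b$. Suppose that $b,b'$ have coordinates $x,y$ in a frame $\Psi_w$, with $2x,2y\notin\Gamma$. Then $w'$ has a frame if and only if $G_\beta(x,y)\ne0,\infty$. In that case*

$$\Psi_{w'}=\Psi_w\,V(u-p-h,x)^{-1}\Delta\big(G_\beta(x,y)\big)V(u-p-\beta-h,x)\tag{3.4}$$

*is a frame in which $b,b'$ have the same coordinates. Passing through $b'$ instead of $b$ gives the same frame.*

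*Proof.* At the point $p+\beta$ we have $E_b=E_w$ and $E_{w'}=E_{b'}$. So in the basis $\Psi_b$ the bundle $E_{w'}$ is given by the line $V(\beta-h,x)\ker V(0,y)$. By (A.1) and (A.5) this line is $z=e^{4\pi ix}G_\beta(x,y)$. This proves the criterion and shows that (3.4) is a frame. The remaining assertions follow from the identity (A.6). ∎

**Lemma 3.** *Formula (3.4) with $\Psi_O=1$ gives a bijection between regular solutions of (2.5) and regular configurations. Regular decaying solutions modulo $x\mapsto x+\frac12$ correspond to Klein orbits of regular decaying configurations.*

*Proof.* Apply (3.4) successively to the faces around a black vertex of total angle $kh$. By (A.2), the frame $\Psi_bV(u-p-h,x)$ returns as

$$\Psi_b\,\Delta\Big(e^{4\pi ikx}\prod G\Big)V(u-p-h,x)\,\sigma_1^k .$$

It defines the original bundle exactly when (2.5) holds, and the frame is then multiplied by $\sigma_1^k$.

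Since $\Sigma^\circ$ is simply connected, the equations at its interior vertices say that the frames are well defined. By induction along the cut, the equations at its black vertices are equivalent to (3.1), and they imply (3.2). The factor $\sigma_1^3$ acquired at $P$ accounts for the change in (3.2), because $\sigma_1\Psi(u+\tau)\simeq\Psi(u+\gamma)\sigma_1$.

For a regular decaying configuration, the frames (3.4) differ from those in the definition of decay by Klein elements. Far from $O$, these elements agree modulo $\sigma_3$ at any two white vertices with a common neighbour. Hence $x_b$ tends to $\frac14$ or to $\frac14+\frac h2$. The Klein group shifts the whole field by half-periods, so exactly two of the four members of an orbit tend to $\frac14$. ∎

The same argument shows that a generalized decaying solution is an ordinary regular solution on $\Sigma^\circ$ outside a finite set.

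## 4. From Q-functions to solutions

Let $r$ be a meromorphic function with $r(u+1)=-r(u)$, regarded as a family of lines in $\mathbb C^2$. For a bundle $E$ and a point $\alpha\in\mathbb C$, let $\mathsf m_\alpha E$ be the bundle adjacent to $E$ at $\alpha$ along the line that $r$ defines in the fibre. Operations at incongruent points commute. So the rule

$$E_{v'}=\mathsf m_\alpha E_v\quad\text{for every edge }v\to v'\text{ of rapidity }\alpha\tag{4.1}$$

defines bundles on $\Sigma^\circ$. This is Padé interpolation. If $q$ spans $r$ and $q(\alpha)\ne0$, then $\mathsf m_\alpha^n\mathcal O^2$ has the stalk $\mathcal Oq+(u-\alpha)^n\mathcal O^2$. In particular, the bundles along a ray determine $r$.

Now let $q\in\mathcal H$ solve (2.3), and put $r=Q_1/Q_2$. The vector $q$ has no zeros, since $\varphi(u)$ and $\varphi(u+\gamma)$ have no common zeros.

### Gluing

For $n\le N$, the conditions (3.1) say that $q(u-\gamma)\in\mathcal Oq(u)+\varphi\,\mathcal O^2$ at each $a_j$. Equivalently,

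$$\varphi(u)\ \text{ divides }\ q(u)\wedge q(u-\gamma).\tag{4.2}$$

This holds by (2.3). Beyond $P$, translation by $\gamma$ turns $\mathsf m_{-\gamma}$ into the modification at $0$ along $q(u-\gamma)\simeq\sigma_1q(u+h)$, and this modification is $\mathsf m_h$. So (3.1) holds for all $n$, and (4.1) is a configuration.

### Decay

Fix a quadrant $D_k$ with corner $B\in\{O,P\}$. Let $C_k$ be the horizontal circle in $\mathbb C/\mathbb Z$ midway between the rapidities of its two rays. Let $\Pi$ be the closed strip between $C_k-h$ and $C_k$.

The vectors $q(u-\gamma),q(u)$ form a basis of $E_B$ on $\Pi$. If $B=O$, this is because $\varphi$ has no zeros in $\Pi$. If $B=P$, the only zeros of $\varphi$ in $\Pi$ are the $a_j$. There both vectors belong to $E_P=\mathcal Oq+\varphi\mathcal O^2$, and their determinant vanishes to exactly the right order.

Choose a holomorphic function $\kappa$ without zeros on $\Pi$ such that

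$$\kappa(u)\kappa(u-h)=-e^{\pi iN\gamma}\varphi(u+\gamma)/\varphi(u),\qquad u\in C_k.\tag{4.3}$$

To construct it, write the right side as $e^{2\pi inu+g(u)}$ with $g$ periodic, and divide the $l$-th Fourier coefficient of $g$ by $1+e^{-2\pi ilh}$. Counting zeros of $\varphi$ gives $n=-N$ for $B=O$ and $n=0$ for $B=P$. We have $\kappa(u+1)=(-1)^n\kappa(u)$.

Put $s=\tilde\theta_1/\tilde\theta_4$. For $v\in D_k$ let $S_v(u)=\prod_es(u-\alpha_e)$, the product being over the edges of an outward path from $B$ to $v$.

An edge whose rapidity $\alpha$ lies below $C_k$ modifies the bundle at $\alpha\in\Pi$ along $q(u)$, and its factor in $S_v$ has a zero there. An edge whose rapidity $\alpha'$ lies above $C_k$ modifies it at $\alpha'-h\in\Pi$ along $q(u-\gamma)$, and its factor has a pole there. Therefore $E_v=\Phi_v\mathcal O^2$ on $\Pi$, where $\Phi_v$ is the matrix with columns

$$\Phi_v(u)=\big(S_v(u)\kappa(u)\,q(u-\gamma),\ q(u)\big).$$

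The quasi-periodicity of $q$ and (A.4) give

$$\sigma_1\Phi_v(u-h)\simeq\big(e^{-\pi iN\gamma}S_v(u)^{-1}\kappa(u-h)\,q(u),\ q(u+\gamma)\big).$$

Together with (2.4) and (4.3), this yields on $C_k$

$$\Phi_v(u)\simeq\sigma_1\Phi_v(u-h)J_v(u),\qquad J_v=\begin{pmatrix}S_vt&1\\1&0\end{pmatrix},\qquad t(u)=\frac{\kappa(u)T(u)}{\varphi(u+\gamma)}.\tag{4.4}$$

By (A.4), $\varepsilon=S_vt$ tends to zero exponentially, in a neighbourhood of $C_k$, as $v\to\infty$.

Let $v$ be white. Then $S_v\kappa$ is antiperiodic for either choice of $B$, so $\Phi_v(u+1)\simeq\sigma_3\Phi_v(u)\sigma_3$. The matrix $\Phi_ve^X$ extends from $\Pi$ to a frame provided that

$$J_v(u)e^{X(u)}=e^{X(u-h)}\sigma_1\quad\text{on }C_k,\qquad X=X_1\sigma_1+X_2\sigma_2+X_3\sigma_3,$$

with $X_1,X_2$ antiperiodic and $X_3$ periodic.

We solve this equation for $X$ holomorphic in $\Pi$, with absolutely convergent Fourier series on both boundary circles. At $\varepsilon=0$ the linearization is $X\mapsto\sigma_1X(u)\sigma_1-X(u-h)$. It multiplies the mode $e^{2\pi ilu}$ of $X_1$, where $l\in\mathbb Z+\frac12$, by $1-e^{-2\pi ilh}$. It multiplies the modes of $X_2,X_3$ by $-1-e^{-2\pi ilh}$. It is therefore an isomorphism onto the corresponding space of absolutely convergent series on $C_k$. The implicit function theorem gives a solution $X=O(\varepsilon)$.

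It remains to find the coordinates of the neighbours of $v$. In the basis $\Phi_v$, the neighbours in the directions $\alpha$ and $\alpha'-h$ are given by $z=0$ at these points. The neighbours in the directions $\alpha+h$ and $\alpha'$ are given by $z=\infty$ at $\alpha$ and $\alpha'-h$ respectively. In a frame, a shift by $h$ exchanges $z=\infty$ and $z=0$. So in the frame $\Phi_ve^X$ all coordinates equal $\frac14+O(\varepsilon)$.

A vertex on a ray receives frames from two quadrants. In both, its neighbours on the ray have coordinates close to $\frac14$, so the frames differ at most by $\sigma_3$. Hence the configuration (4.1) decays exponentially.

## 5. From solutions to Q-functions

Now take any decaying configuration, with the frames given by the definition of decay.

### The Weyl function

Let $w\to b\to w'$ be an outward path in a quadrant, far from $O$, with rapidities $\alpha,\alpha'$. Applying Lemma 2 around $b$, we get $\Psi_{w'}\simeq\Psi_wM$ with

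$$M=V(u-\alpha,x)^{\rm adj}\,\Delta(c)\,V(u-\alpha'-h,x)\,\sigma .$$

Here $x\to\frac14$, and $c\to1$ because $G_\beta(\frac14,\frac14)=1$. The Klein element $\sigma$ is $1$ or $\sigma_3$, since it preserves a coordinate close to $\frac14$. Divide $M$ by a scalar that has no zeros in the strips $|\operatorname{Im}(u-\alpha)|,|\operatorname{Im}(u-\alpha')|<|h|/2$. Then (A.3) gives, locally uniformly in the intersection of these strips,

$$M(u)=\operatorname{diag}\big(\pm s(u-\alpha)s(u-\alpha'),\,1\big)+o(1).\tag{5.1}$$

On compact subsets $|s|$ is bounded by a constant less than $1$. So for $w$ far enough, $M$ maps the closed unit disc into a fixed smaller disc. By the Schwarz–Pick lemma, the compositions of these maps along an infinite outward path from $w$ converge to a holomorphic function $r_w(u)$. It satisfies $|r_w|<1$ and $r_w(u+1)=-r_w(u)$. The limit (2.6) is the meromorphic function $\Psi_w\cdot r_w$.

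Any two vertices of a quadrant have a common white successor. Hence the limit does not depend on the path, and the functions obtained from neighbouring rays agree where their strips overlap. They form one meromorphic function $r$. Comparing the first and last rays by (3.2) gives $r(u+\tau)=1/r(u)$. So $r$ extends to $\mathbb C$, and

$$r(u+1)=-r(u),\qquad r(u+\tau)=1/r(u).\tag{5.2}$$

### The configuration is given by (4.1)

Take a distant row or column of a quadrant, starting at a white vertex, and normalize its frames by $\Psi_{w'}=\Psi_wM$. Near its rapidities we have $E_{w'}\subset E_b\subset E_w$.

The vector $\xi_w=\Psi_w(r_w,1)^{\mathsf t}$ spans $r$ and is nonzero in the fibre of $E_w$. By (5.1), $\xi_{w'}$ is an invertible multiple of $\xi_w$. So this vector belongs to all three modules, which means that (4.1) holds on these edges.

Every edge of $\Sigma^\circ$ is parallel to such a distant edge and has the same stalks at its rapidity. Therefore (4.1) holds everywhere, singular vertices included. In particular, *the configuration is determined by $r$*.

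Choose an entire vector $q$ without zeros that spans $r$ and satisfies $q(u+1)=\sigma_3q(u)$. Then $q(u+\tau)=\tilde\mu(u)\sigma_1q(u)$, where $\tilde\mu$ is entire, antiperiodic and has no zeros. The gluing condition implies (4.2). We must still show that the Wronskian has no further zeros.

### The degree

We claim that the winding number of $\tilde\mu$ along a horizontal circle is $-N/2$. For a distant white vertex $w$ define periodic functions $f_w,g_w$ by

$$\frac{\xi_w\otimes\xi_w}{\det\Psi_w}=f_w\,q\otimes q,\qquad g_w=f_w\prod_es(u-\alpha_e).$$

The product is now over an outward path from $O$ to $w$. These functions do not depend on the scalar normalization of $\Psi_w$. They have three properties.

(i) The winding number of $g_w$ along $C_k$ is the same for all distant $w\in D_k$. Indeed, by (5.1), $g_{w'}/g_w$ is uniformly close to $\pm1$ on $C_k$.

(ii) If $w$ lies on a ray, then $g_w$ has no zeros or poles in the strip between the two circles next to that ray. For the first ray we take $C_{K+1}-\tau$ as the lower circle. Indeed, by (4.1) we can normalize $\Psi_w$ so that, in this strip, $\xi_w$ is an invertible multiple of $q$ and the zeros of $\det\Psi_w$ are the rapidities of the path that lie in the strip. The resulting poles of $f_w$ are cancelled by the factors $s$.

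(iii) By (3.2) and (A.4), for large even $n$,

$$g_{n^-}(u-\tau)=\pm\,\tilde\mu(u-\tau)^2\,g_{n^+}(u)\prod_{j=1}^Ns(u-a_j)^{-2}.$$

By (i) and (ii), the functions $g_{n^-}(u-\tau)$ and $g_{n^+}(u)$ have the same winding number along $C_{K+1}$. Each $s(u-a_j)$ has winding number $-\frac12$ along this circle. The claim now follows from (iii).

### End of the proof of Theorem 1

By the claim, $\tilde\mu=e^{-\pi iNu+g(u)}$ with $g$ entire and periodic. Solving a difference equation by Fourier series, we multiply $q$ by the exponential of a periodic function so that $g$ becomes constant.

Then $q(u)\wedge q(u-\gamma)/\varphi(u)$ is entire and periodic, with a constant multiplier under $u\mapsto u+\tau$. So it equals $ce^{2\pi ilu}$ for some integer $l$. If $c=0$, then $r$ has the periods $2,2\tau,\gamma$ and is constant by (2.2), which contradicts (5.2). Thus $c\ne0$.

The vector $e^{-\pi ilu}q$ satisfies (2.3), and its multipliers are $\pm\sigma_3$ and $\pm\mu\sigma_1$. The Klein group permutes the four choices of signs simply transitively. So exactly one member of the orbit gives an element of $\mathcal H$, and this element is unique up to scale.

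The constructions of Secs. 4 and 5 are mutually inverse, because $r$ and the configuration (4.1) determine each other. Together with Proposition 1, this proves Theorem 1. ∎

## 6. The ground state

Let $\tau,\gamma$ be imaginary and $a_j=0$. For real fields $x\in\frac14+\ell^2$ put

$$\mathcal A(x)=2\pi\sum_{b\ne P}\big(x_b-\tfrac14\big)^2+3\pi\big(x_P-\tfrac16\big)^2-\sum_f\sum_{l\ge1}\frac{\sinh\pi l|\beta|}{\pi l^2\sinh\pi l|h|}\Big(\cos2\pi lx_b\,\cos2\pi lx_{b'}-\cos^2\tfrac{\pi l}2\Big).\tag{6.1}$$

Here $b,b'$ are the black corners of the face $f$, and $\beta$ is its angle at these corners.

### The minimizer

The product formula for $\vartheta_4$ gives, for real $z$,

$$\chi_\beta(z):=\arg\vartheta_4(z+\beta/2)=\sum_{l\ge1}\frac{\sinh\pi l|\beta|}{l\sinh\pi l|h|}\sin2\pi lz .$$

The critical point equations of (6.1) are therefore

$$2\pi\,\frac{\Theta_b}h\,x_b+\sum_{f\ni b}\big(\chi_\beta(x_b+x_{b'})+\chi_\beta(x_b-x_{b'})\big)=\pi .\tag{6.2}$$

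They imply (2.5). The Hessian is the sum over faces of $\sum_\pm\psi_\beta(x_b\pm x_{b'})(dx_b\pm dx_{b'})^2$, where

$$\psi_\beta(z)=\pi\sum_{l\in\mathbb Z}\frac{\sinh\pi l|\beta|}{\sinh\pi l|h|}\,e^{2\pi ilz}.$$

This function is positive by Poisson summation, since $\sinh A\xi/\sinh B\xi$ has a positive Fourier transform for $0<A<B$. Only finitely many angles occur, so $\mathcal A$ is uniformly convex. It has a unique minimizer, which depends continuously on $\tau$ when $\gamma/\tau$ is fixed.

Folding $x_b$ into $[0,\frac12]$ by the reflections $x\mapsto n-x$ preserves the cosines and decreases the squares in (6.1). So the minimizer takes values in $[0,\frac12]$. The values $0$ and $\frac12$ violate (6.2). Hence the minimizer is a regular decaying solution. Let $T$ be the corresponding eigenvalue.

### Identification of the eigenvalue

In the eigenbasis of $\sigma_1$, the weights of (2.1) are given by Baxter's product formulas. With $\varsigma(u)=\theta_1(u|2\tau)/\theta_4(u|2\tau)$,

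$$\mathsf a:\mathsf b:\mathsf c:\pm\mathsf d=\varsigma(u+\gamma):\varsigma(u):\varsigma(\gamma):\varsigma(u)\varsigma(\gamma)\varsigma(u+\gamma).$$

The sign of $\mathsf d$ can be changed by conjugation. For $0<u/h<1$ the weights are then positive up to a common factor. The two parity sectors are exchanged by the spin flip, and in each of them $\mathbf T(u)$ is proportional to a matrix with positive entries. So the Perron–Frobenius eigenvalue $T_0$ is simple in each sector.

Fix $\gamma/\tau$. The Taylor coefficients of $r$ at the rapidity of a ray are continuous functions of finitely many $x_b$. Since the Wronski map is finite (Appendix B), $T$ depends continuously on $\tau$. The condition $T=T_0$ is therefore open and closed in $\tau$, and it suffices to verify it as $\tau\to i\infty$.

We use (4.4) in the quadrant $D_K$, so that $C_K$ is the circle $\operatorname{Im}u=|h|/4$. On this circle $\mathsf a/\theta(u+\gamma)\to1$, while $\mathsf b/\mathsf a$, $\mathsf c/\mathsf a$ and $\mathsf d/\mathsf a$ tend to $0$. So in each sector $\mathbf T(u)/\varphi(u+\gamma)$ tends to a projector of rank one. The right side of (4.3) tends to $-1$ in a neighbourhood of $C_K$, so $|\kappa|\to1$ on $C_K$. Consequently

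$$\max_{C_K}|t|\to0\quad\text{for every eigenvalue other than }T_0.\tag{6.3}$$

For the minimizer, put $Y=\Phi_P^{-1}\Psi_P$, normalized by $\det Y=1$. It is holomorphic in $\Pi$, and periodic up to sign. By (3.3) and (4.4), its first column $(y_1,y_2)^{\mathsf t}$ satisfies on $C_K$

$$ty_1+y_2=\lambda\,y_1(u-h),\qquad y_1=\lambda\,y_2(u-h),\qquad\lambda^2=-e^{4\pi ix_P}.$$

Hence the $l$-th Fourier coefficient of $ty_1$ equals that of $y_1$ multiplied by $\lambda e^{-2\pi ilh}-\lambda^{-1}e^{2\pi ilh}$. Since $|\lambda|=1$ and $h$ is imaginary, this factor has modulus at least $|\lambda^2-1|$. Parseval's identity gives

$$\max_{C_K}|t|\ \ge\ 2|\cos2\pi x_P| .$$

As $\tau\to i\infty$, all the $\chi_\beta$ tend to zero uniformly. So (6.2) gives $x_P\to\frac16$, and the right side above tends to $1$. By (6.3), $T=T_0$. Theorem 2 is proved. ∎

## 7. Absence of singular vertices

Appendix B shows that, for almost all imaginary $\tau,\gamma$, there are $2^{N-1}$ distinct eigenvalues at a generic point of the hyperplane $a_1=a_2$. Fix such $\tau,\gamma$ satisfying (2.2).

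Let $A=\{a\in\mathbb C^N:\sum a_j=0\}$, and let $\mathcal X\subset A\times\mathbb P(\mathcal H)$ be the set of solutions of (2.3). It has pure dimension $N-1$, and the projection $\mathcal X\to A$ is finite of degree $2^{N-1}$.

*The space $\mathcal X$ is irreducible.* Consider the group $\mathcal W$ generated by the reflections

$$(a_i,a_j)\mapsto(a_j+\nu,\ a_i-\nu),\qquad \nu\in\mathbb Z+\tau\mathbb Z .$$

It acts on $\mathcal X$ with quotient $\mathbb P(\mathcal H)$, so it permutes the irreducible components transitively.

All these reflections are conjugate to the transposition of $a_1$ and $a_2$. Over a generic point of a mirror the fibre therefore has $2^{N-1}$ distinct points, and $\mathcal X\to A$ is a local isomorphism near each of them. The reflection fixes each of these points, and every component passes through one of them. So $\mathcal W$ preserves every component, and there is only one.

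The bundles (4.1) depend holomorphically on the point of $\mathcal X$, outside a locally finite family of hyperplanes in $A$ that do not pass through $a=0$. On all rays except the last, they are given by interpolation of $q$. The last ray is a translate of the first. Inside a quadrant they are determined by the stalks on its two rays.

To test regularity, compute the frames step by step from $O$, as in Sec. 3. Each step requires a holomorphic function with values in $\mathbb P^1$ to avoid finitely many values. No step fails identically, since none fails at the point of $\mathcal X$ provided by Theorem 2.

As $\mathcal X$ is irreducible, the non-regular configurations form a countable union of locally analytic subsets of smaller dimension. Their image in $A$ has measure zero. Outside this image, and for generic $a$, the $2^{N-1}$ solutions of (2.3) all give regular configurations. By Lemma 3 each of them gives two regular decaying solutions. Theorem 3 is proved. ∎

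## 8. Miscellanea

**The dictionary.** The Bethe roots, that is, the zeros of $Q_1$, are the zeros of $r$, once $r$ is normalized as in Theorem 1. They are the values of $u$ for which the subdominant solution of the linear problem has a vanishing first component at $O$. Thus $Q_1$ is a spectral determinant, as in [3, 4]. The function $t$ in (4.4) is a Stokes multiplier. It is the eigenvalue $T$ divided by the solution $\varphi(u+\gamma)/\kappa(u)$ of an inversion relation.

**The case $N=1$.** This gives a direct check of the angle and sign conventions at $P$. For $a_1=0$ the components of $q$ are $\theta_3(u+\gamma/2|2\tau)$ and $\theta_2(u+\gamma/2|2\tau)$. The first step of (4.1) gives, up to the Klein group,

$$\frac{\tilde\theta_2(2x_P)}{\tilde\theta_3(2x_P)}=\frac{\theta_2(\gamma/2|2\tau)}{\theta_3(\gamma/2|2\tau)} .$$

As $\tau\to i\infty$ with $\gamma/\tau$ fixed, this becomes $\cos2\pi x_P=\frac12$. This agrees with the limit $x_P\to\frac16$ obtained from (6.2).

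## 9. Concluding remarks

We have described the whole spectrum of a finite elliptic spin chain by a classical boundary value problem. The mechanism is visible in (4.1) and (4.2). The field equation expresses the compatibility of Padé interpolations of $Q_1/Q_2$, and the quantum Wronskian relation is the condition that the surface closes up.

Three questions are not settled here. For even $N$ the natural surface has a black apex, and a boundary condition there has to be found. At torsion values of $\gamma$ the Wronski map can have base points. Finally, we have not determined which excited states of the homogeneous chain have singular vertices.

## Appendix A

Put $\langle x|=(\tilde\theta_3(2x),\tilde\theta_2(2x))$, so that the rows of $V(u,x)$ are $\langle x\pm u/2|$. The standard addition and shift formulas give

$$\langle\xi|\wedge\langle\zeta|=\vartheta_1(\xi+\zeta)\vartheta_1(\xi-\zeta),\qquad\det V(u,x)=\vartheta_1(2x)\vartheta_1(u),\tag{A.1}$$

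$$V(u+1,x)=V(u,x)\sigma_3,\qquad V(u+h,x)\simeq\Delta(e^{-4\pi ix})V(u,x)\sigma_1,\tag{A.2}$$

$$V(u,\tfrac14)=\begin{pmatrix}1&-1\\1&1\end{pmatrix}\operatorname{diag}\big(\tilde\theta_4(u),\tilde\theta_1(u)\big).\tag{A.3}$$

The scalar factor omitted in (A.2) is an exponential. The function $s=\tilde\theta_1/\tilde\theta_4$ satisfies

$$s(u+1)=-s(u),\qquad s(u+h)=1/s(u),\qquad|s(u)|<1\ \text{ for }|\operatorname{Im}u|<|h|/2.\tag{A.4}$$

For the last property, note that $s$ is real on the real axis. So $|s|=1$ on the boundary of the strip, and the maximum principle applies. The only zeros of $s$ in the strip are the integers, and its winding number is $-\frac12$ for $0<\operatorname{Im}u<|h|$.

Put $k=(h-\beta)/2$ and $\rho(z)=\vartheta_1(z+k)/\vartheta_1(z-k)$, so that $\rho(-z)=1/\rho(z)$. The half-period shift formulas give

$$F(x,y):=\rho(x+y)\rho(x-y)=e^{-4\pi ix}/G_\beta(x,y).\tag{A.5}$$

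By (A.1), the entries of $V(u-\beta,y)V(u-h,x)^{\rm adj}$, indexed by $\epsilon,\delta=\pm$, are

$$\delta\,\vartheta_1(y+\epsilon\delta x+\epsilon k)\,\vartheta_1\big(y-\epsilon\delta x+\epsilon(u-\tfrac{h+\beta}2)\big).$$

Exchanging $\beta$ and $h$ in the two arguments changes the sign of $k$. This divides the entry by $\rho(\epsilon y+\delta x)$. Hence

$$V(u-\beta,y)V(u-h,x)^{-1}\simeq\Delta(F(y,x))\,V(u-h,y)V(u-\beta,x)^{-1}\Delta(F(x,y)).$$

Using (A.2) and (A.5), we obtain the identity needed in Lemma 2:

$$V(u-h,x)^{-1}\Delta\big(G_\beta(x,y)\big)V(u-\beta-h,x)\simeq V(u-\beta,y)^{-1}\Delta\big(G_\beta(y,x)\big)^{-1}V(u,y).\tag{A.6}$$

## Appendix B

Here we prove Proposition 1. The parameters $\tau,\gamma,a_j$ are arbitrary, with $\gamma$ non-torsion.

**The Wronski map.** The space $\mathcal H$ has dimension $N$, since $Q_1$ is an arbitrary theta function of order $N$ with fixed multipliers for the periods $1,2\tau$. The quadratic map $q\mapsto q(u)\wedge q(u-\gamma)$ takes values in the $N$-dimensional space of theta functions with the multipliers of $\varphi$. It vanishes only at $q=0$, by the argument at the end of Sec. 5. It therefore defines a finite map of projective spaces, of degree $2^{N-1}$.

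Write $T_q$ for the function $T$ obtained from a solution $q$ of (2.3). Suppose that $T_{q'}=\pm T_q$. The matrix that takes $(q(u),q(u-\gamma))$ to $(q'(u),\pm q'(u-\gamma))$ has the periods $2,2\tau$. By (2.4) it is multiplied by $\pm1$ under $u\mapsto u+\gamma$. So it is constant and the sign is $+$. It also commutes with $\sigma_1$ and $\sigma_3$, so $q'$ is proportional to $q$.

**The quadratic equations.** Every eigenvalue lies in the $N$-dimensional space of theta functions with the multipliers of $\varphi(u+\gamma/2)$. Since $R(0)$ is $\theta(\gamma)$ times the permutation $\mathsf P$,

$$\mathbf T(a_j)=\theta(\gamma)R_{j,j-1}\cdots R_{j1}R_{jN}\cdots R_{j,j+1},\qquad R_{jk}=R_{jk}(a_j-a_k).$$

Unitarity and crossing symmetry give the standard identities (see [18])

$$T(a_j)T(a_j-\gamma)=\varphi(a_j+\gamma)\varphi(a_j-\gamma),\qquad\prod_jT(a_j)=\prod_j\varphi(a_j+\gamma).\tag{B.1}$$

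For generic $a$, the first $N$ equations have no solution at infinity. Such a solution would vanish at $N$ distinct points $a_j-\epsilon_j\gamma$, with $\epsilon_j\in\{0,1\}$. Their sum would be congruent to $\sum a_j-N\gamma/2$, which is impossible for odd $N$. By Bézout's theorem there are at most $2^N$ solutions.

If $q$ solves (2.3), then $q(a_j-\gamma)=\rho_jq(a_j)$ for some numbers $\rho_j$. Equation (2.4) gives $T_q(a_j)=\rho_j\varphi(a_j+\gamma)$ and $T_q(a_j-\gamma)=\varphi(a_j-\gamma)/\rho_j$. Hence for generic $a$ the $2^N$ functions $\pm T_q$ are all the solutions of the first $N$ equations.

**Counting eigenvalues.** We show that generically there are at least $2^{N-1}$ distinct eigenvalues, even on the hyperplane $a_1=a_2$. Let $\tau\to i\infty$, and then let $\operatorname{Im}(a_j-a_{j+1})\to+\infty$ for $j\ge2$.

Let $\mathsf s_j=\pm1$ be the eigenvalues of $\sigma_1$ at the sites, and put $y=e^{\pi i\gamma/2}$, which we take generic. Up to scalars, $R_{jk}$ tends to $y^{-\mathsf s_j\mathsf s_k}$ for $j<k$ and to $y^{\mathsf s_j\mathsf s_k}$ for $j>k$, unless $\{j,k\}=\{1,2\}$. So, again up to scalars,

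$$\mathbf T(a_1)\to y^{-\mathsf s_1(\mathsf s_3+\dots+\mathsf s_N)}\,\mathsf P_{12},\qquad\mathbf T(a_j)\to y^{\,1+\mathsf s_j(2\sum_{k<j}\mathsf s_k-\sum_k\mathsf s_k)}\quad(j\ge3).$$

The bracket in the last exponent is odd, hence nonzero. There are two cases.

- If $\mathsf s_1=\mathsf s_2=1$, the first operator determines $\sum_k\mathsf s_k$ and has an eigenvalue different from $\pm1$. The other operators then determine $\mathsf s_3,\mathsf s_4,\dots$ in turn. This gives $2^{N-2}$ joint eigenvalues.
- If $\mathsf s_1=-\mathsf s_2$ and $\mathsf s_3=1$, the first operator has the two eigenvalues $\pm1$. The operator with $j=3$ determines $\sum_k\mathsf s_k$, and the others determine the remaining spins. This gives another $2\cdot2^{N-3}$.

By analyticity, the lower bound $2^{N-1}$ holds for generic parameters.

**Conclusion.** By the product identity in (B.1), no two eigenvalues are opposite. So for generic parameters the eigenvalues are exactly the functions $\epsilon_qT_q$, one for each $q$, with $\epsilon_q=\prod_j\rho_j=\pm1$.

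Fix $\tau$ and $\sum a_j-N\gamma/2$, so that $\mathcal H$ is fixed. Then $\prod_j\rho_j$ is a continuous function of $(\gamma,q)$ on the complement of a proper analytic subset, which is connected. For generic $q$ it tends to $1$ as $\gamma\to0$. Hence $\epsilon_q=1$.

Near any parameter value with non-torsion $\gamma$, the Wronski map is finite, so its fibres vary continuously. The joint spectrum also varies continuously. The set of eigenvalues and the set of the $T_q$ coincide generically, and therefore at every such value. ∎
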